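\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.15in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newlist{thmlist}{enumerate}{1}
\setlist[thmlist]{label=(\roman*)}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ZC}{\mathsf{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
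\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\rd}[1]{{}^{*}\!#1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\FPdim}{FPdim}

\title{Invertible classes, twisted centres and\\ the number of twisted simple objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In a crossed extension of a modular fusion category, the sector twisted by a group element $g$ has as many simple objects as there are untwisted simple objects fixed by $g$.
  We prove this without semisimplicity, and find the form it takes without a pivotal structure and in positive characteristic.
  To this end we construct an invertible class in the Grothendieck ring of every non-degenerate braided finite tensor category.
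  It replaces the invertible objects which twisted centres in general lack.
  As an application we count the simple objects of non-semisimple orbifolds.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

This article determines the number of simple objects in the twisted sectors of a braided finite tensor category which need not be semisimple.
The argument has two steps.
We first show that the class functions attached to the anti-Drinfeld centre admit a multiplicative projection onto the Grothendieck ring.
We then project the integral of Lyubashenko's coend and obtain an invertible class, multiplication by which passes from one twisted sector to the next.
Along the way we compare the simple Yetter--Drinfeld and anti-Yetter--Drinfeld modules of a finite-dimensional Hopf algebra.

\subsection*{The semisimple case}

Let $G$ be a finite group.
A $G$-crossed extension of a braided category $\cX_1$ is a graded tensor category $\cX=\bigoplus_{g\in G}\cX_g$ with an action of $G$ and a braiding twisted by this action.
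The components $\cX_g$ are called twisted sectors.
A motivating example is formed by the $g$-twisted modules of a vertex operator algebra.
The first thing one wants to know about a twisted sector is how many simple objects it has.
For fusion categories there is an answer in the style of Brauer's permutation lemma.

\begin{theorem}[{\cite{BBCW,Bischoff}}]\label{thm:semisimple}
  Let $\cX$ be a $G$-crossed extension of a modular fusion category $\cX_1$ over $\mathbb{C}$.
  The number of simple objects of $\cX_g$ equals the number of simple objects of $\cX_1$ which are fixed by $g$.
\end{theorem}

We refer to \cite{JMNR} for a treatment without ribbon structures.
The statement goes back to Dong, Li and Mason \cite{DLM}, who proved it for vertex operator algebras under rationality hypotheses.
The reason behind it is that the modular transformation $S$ exchanges the characters of twisted modules with the twisted characters of untwisted ones.

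This reason is not available in logarithmic theories.
There, $S$ does not preserve the span of the characters, but mixes them with pseudo-traces, see \cite{Miyamoto,GR}.
It identifies two larger spaces, and their dimensions are not numbers of simple objects.
To our knowledge it has remained open whether Theorem~\ref{thm:semisimple} holds without semisimplicity.
Our main result, which is contained in Theorem~\ref{thm:main}, settles this question.
We work over an algebraically closed field $k$ of arbitrary characteristic.

\begin{theorem}\label{thm:main-intro}
  Let $\cX$ be a $G$-crossed extension of a non-degenerate braided finite tensor category $\cX_1$, and suppose that the order of $g\in G$ is invertible in $k$.
  The following numbers agree:
  \begin{thmlist}
    \item the number of simple objects of $\cX_1$ which are fixed by $g$, and
    \item the number of simple objects of $\cX_g$ which are isomorphic to their double dual.
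  \end{thmlist}
  If $\cX$ is pivotal, or if $g$ has odd order, this is the number of all simple objects of $\cX_g$.
\end{theorem}

For elements of arbitrary order there is a formula in terms of the Jordan decomposition of $g$.
Examples in positive characteristic show that neither the condition on the order nor the one on double duals can be omitted.

\subsection*{Twisted centres and invertible classes}

The proof has a parallel in the work of Halbig and Zorman \cite{HZ} on twisted centres.
They regard a twisted centre as a module category over the Drinfeld centre, and show that module equivalences between the two are given by tensoring with invertible objects of the twisted centre.
For the centre twisted by the double dual, the anti-Drinfeld centre, such objects generalise the pairs in involution of a Hopf algebra.

An invertible object in $\cX_g$ would compare the sectors at once, but usually there is none.
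We show that a linear substitute always exists.
The following is a summary of Theorem~\ref{thm:gauss}.

\begin{theorem}\label{thm:gauss-intro}
  Let $\cB$ be a non-degenerate braided finite tensor category.
  Its Grothendieck ring over $k$ contains an invertible element $\gamma$ with the following property.
  Let $t$ be an invertible object whose order is invertible in $k$ and whose self-braiding is $q(t)=\pm1$.
  If $\gamma_z$ is the part of $\gamma$ having monodromy $z$ with $t$, then $\gamma_z[t]=q(t)z^{-1}\gamma_z$.
\end{theorem}

For a modular fusion category, $\gamma$ is the familiar Gauss sum $\sum_X\theta_X\dim(X)[X]$.
In general, the Gauss sum is a class function built from the integral of the coend, and it is invertible by a version of Lyubashenko's modular relations \cite{Lyubashenko}.
However, it need not be a combination of characters.
The new ingredient is Proposition~\ref{prop:projection}: restricting a class function to idempotents is a ring homomorphism onto the Grothendieck ring.
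In this way we never have to apply $S$ to a character.

Class functions and their description by symmetric linear forms are due to Shimizu \cite{ShimizuChar,ShimizuEnds} and to Gainutdinov and Runkel \cite{GR}, in the pivotal setting.
We define them with the monad of the anti-Drinfeld centre, so that no pivotal structure is needed.

\subsection*{Orbifolds: Commuting triples}

The simple objects of the equivariantisation $\cX^G$, the categorical orbifold, are counted by a sum over commuting triples in $G$.
In Theorem~\ref{thm:triples} we show that the summands have the symmetry of a three-dimensional torus.
This has the following consequence.

\begin{theorem}\label{thm:orbifold-intro}
  Let $k$ have characteristic zero, and let $\cX$ be a $G$-crossed extension of a non-degenerate braided finite tensor category with a $G$-invariant pivotal structure.
  If every abelian subgroup of $G$ is generated by two elements, then the number of simple objects of $\cX^G$ is determined by the action of $G$ on $\cX_1$.
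\end{theorem}

All of our results concern tensor categories.
They apply to a vertex operator algebra only once its twisted modules are known to form a crossed extension as above, which includes rigidity.

\subsection*{Outline}

Section~\ref{sec:prelim} collects the facts about coends and crossed extensions that we rely on.
Class functions and their projection are the subject of Section~\ref{sec:class}.
In Section~\ref{sec:sectors} we construct the invertible class, prove Theorem~\ref{thm:main-intro}, apply it to twisted centres and give two counterexamples.
Section~\ref{sec:triples} treats orbifolds.
Two computations are carried out in the appendix.

\section{Finite tensor categories, coends and crossed extensions}\label{sec:prelim}

Our general reference is \cite{EGNO}.
We fix notation in Subsection~\ref{subsec:duals}, state the results on coends that we use in Subsection~\ref{subsec:coend}, and discuss crossed extensions in Subsection~\ref{subsec:crossed}.

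\subsection{Duals and braidings}\label{subsec:duals}

Let $\cC$ be a finite tensor category over $k$.
The left dual of $X$ comes with $\ev_X\colon X^*\otimes X\to1$ and $\coev_X\colon1\to X\otimes X^*$.
The right dual comes with $\ev'_X\colon X\otimes\rd X\to1$ and $\coev'_X\colon1\to\rd X\otimes X$.
We assume that the tensor product and the duality functors are strict, and that $(\rd X)^*=X$; see \cite[Section~2.1]{HZ}.

We write $\Irr(\cC)$ for the set of isomorphism classes of simple objects, and $\Gr(\cC)$ for the Grothendieck ring with coefficients in $k$.
Every exact functor $F\colon\cC\to\Vect$ is isomorphic to $\Hom(P,-)$ for a projective object $P$, and induces a linear form $\dim F$ on $\Gr(\cC)$.
Let $V_i$ be the simple objects, $P_i$ their projective covers and $F_i=\Hom(P_i,-)$.
The forms $\dim F_i$ are dual to the basis $[V_i]$.

Suppose that $\cC$ has a braiding $c$.
Its \emph{monodromy} $\mu_{X,Y}=c_{Y,X}c_{X,Y}$ satisfies
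\begin{equation}\label{eq:fulltwist}
  \mu_{X\otimes Y,Z}(\mu_{X,Y}\otimes\id_Z)=\mu_{X,Y\otimes Z}(\id_X\otimes\mu_{Y,Z}),
\end{equation}
both sides being the full twist on three strands.
The \emph{Drinfeld isomorphism} $u_X\colon X\to X^{**}$ is natural in $X$, and by \cite[Section~8.9]{EGNO}
\begin{equation}\label{eq:drinfeld}
  u_{X\otimes Y}=(u_X\otimes u_Y)\mu_{X,Y}^{-1}.
\end{equation}
An object is \emph{transparent} if its monodromy with every object is the identity.
The category is \emph{non-degenerate} if all transparent objects are sums of copies of $1$.

For an invertible object $t$, the braiding $c_{t,t}$ is a scalar $q(t)$, and
\begin{equation}\label{eq:trace-u}
  \ev_{t^*}(u_t\otimes\id_{t^*})\coev_t=q(t)^{-1}.
\end{equation}
The monodromy $\mu_{t,-}$ may be viewed as a monoidal automorphism of the identity functor.
If the order of $t$ is invertible in $k$, it is diagonalisable.
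Its eigenspaces then define a grading $\cC=\bigoplus_z\cC_z$ by roots of unity.

\subsection{The coend and its integral}\label{subsec:coend}

All coends below are taken over bifunctors which are exact in each variable.
Such a coend exists and is a cokernel computed from one projective generator, see \cite[Section~5.1]{KL}.
In particular, it is preserved by exact functors.

Let $\cB$ be a braided finite tensor category and $L=\int^{X}X^*\otimes X$, with universal morphisms $i_X\colon X^*\otimes X\to L$.
This is a Hopf algebra in $\cB$ with a Hopf pairing $\omega$.
In the conventions of \cite[Section~3.1]{ShimizuNondeg}, the structure is given by
\begin{align*}
  m(i_X\otimes i_Y)&=i_{X\otimes Y}(c_{X^*\otimes X,Y^*}\otimes\id_Y), &
  \varepsilon i_X&=\ev_X,\\
  \omega(i_X\otimes i_Y)&=(\ev_X\otimes\ev_Y)(\id\otimes\mu_{X,Y^*}\otimes\id), &
  \Delta i_X&=(i_X\otimes i_X)(\id\otimes\coev_X\otimes\id).
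\end{align*}

\begin{theorem}\label{thm:coend}
  Suppose that $\cB$ is non-degenerate.
  \begin{thmlist}
    \item The pairing $\omega$ is non-degenerate.
    \item There is a non-zero morphism $\Lambda\colon1\to L$, unique up to a scalar, with $m(\Lambda\otimes\id_L)=\Lambda\varepsilon$.
    \item The copairing $\Delta\Lambda\colon1\to L\otimes L$ is non-degenerate.
  \end{thmlist}
  Consequently, $\Sigma=(\omega\otimes\id_L)(\id_L\otimes\Delta\Lambda)$ is an automorphism of $L$.
\end{theorem}

Part (i) is contained in \cite[Theorem~1.1]{ShimizuNondeg}, which also shows that $\cB$ is factorisable.
Hence $\cB$ is unimodular by \cite[Section~4]{ENO}, and the object of integrals of $L$ is $1$ by \cite[Section~6]{ShimizuUni}.
Parts (ii) and (iii) then belong to the theory of integrals of braided Hopf algebras, see \cite{BKLT} and \cite[Section~4.2]{KL}.

We use the \emph{integral} $\Lambda$ in the following form.
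Define $j_Y\colon Y^*\otimes L\otimes Y\to L$ by $j_Y(\id\otimes i_X\otimes\id)=i_{X\otimes Y}$.
Then $m(\id_L\otimes i_Y)=j_Y(c_{L,Y^*}\otimes\id_Y)$, and the naturality of the braiding turns (ii) into
\begin{equation}\label{eq:slide}
  j_Y(\id_{Y^*}\otimes\Lambda\otimes\id_Y)=\Lambda\,\ev_Y,\qquad\text{for all }Y\in\cB.
\end{equation}

\subsection{Crossed extensions and twisted centres}\label{subsec:crossed}

\begin{definition}
  Let $G$ be a finite group.
  A \emph{$G$-crossed extension} of a braided finite tensor category $\cX_1$ is a finite tensor category $\cX=\bigoplus_{g\in G}\cX_g$ with a faithful grading, an action of $G$ by tensor autoequivalences such that $g(\cX_h)=\cX_{ghg^{-1}}$, and natural isomorphisms
  \[
    c_{M,Y}\colon M\otimes Y\to g(Y)\otimes M,\qquad\text{for all }M\in\cX_g\text{ and }Y\in\cX.
  \]
  These extend the braiding of $\cX_1$, are preserved by the action and satisfy the two hexagon axioms of \cite[Section~8.24]{EGNO}.
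\end{definition}

We omit the structure isomorphisms of the action from the notation.
An object $M$ is \emph{fixed} by $g$ if $g(M)\cong M$.
For commuting elements $a,b\in G$ we set
\[
  N(a,b)=\bigl|\{M\in\Irr(\cX_a)\mid b(M)\cong M\}\bigr|.
\]

\begin{example}\label{ex:centre}
  Let $G$ act on a finite tensor category $\cC$.
  The \emph{twisted centre} $\ZC_g(\cC)$ consists of objects $M\in\cC$ with a half-braiding $M\otimes X\to g(X)\otimes M$.
  It is the category of modules over the faithful right exact monad $V\mapsto\int^Xg(X)^*\otimes V\otimes X$, see \cite{BV}, and is therefore finite and non-zero.
  Half-braidings can be glued and dualised as in \cite[Section~4.1]{HZ}.
  This makes $\bigoplus_g\ZC_g(\cC)$ a $G$-crossed extension of the Drinfeld centre $\ZC(\cC)$: the group acts by transport of structure, and the half-braidings serve as the crossed braiding.
  Compare \cite{PS,GNN}.
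  The Drinfeld centre is non-degenerate by \cite[Section~4]{ENO} and \cite[Theorem~1.1]{ShimizuNondeg}.
\end{example}

\begin{lemma}\label{lem:doubledual}
  For $M\in\cX_g$ there are natural isomorphisms $M^{**}\cong g(M)\cong{}^{**}M$.
  They are compatible with the action of the centraliser of $g$.
  In particular, $g^2$ fixes every object of $\cX_g$.
\end{lemma}
\begin{proof}
  The crossed braiding is an isomorphism of functors $M\otimes-\cong g(-)\otimes M$.
  Passing to right adjoints and evaluating at $1$ gives $\rd M\cong g^{-1}(M^*)$.
  Left adjoints give $M^*\cong g^{-1}(\rd M)$.
  The stated isomorphisms are their duals.
  They are built from the crossed braiding, evaluations and coevaluations, all of which are preserved by the action.
  Finally, $g^2(M)\cong g(M^{**})\cong{}^{**}(M^{**})=M$.
\end{proof}

For the rest of this subsection, fix $b\in G$ of order $n$ invertible in $k$, and put $\Gamma=\langle b\rangle$.
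Let $C$ be the centraliser of $b$.
The equivariantisation
\[
  \cY=\Bigl(\bigoplus_{a\in C}\cX_a\Bigr)^{\Gamma}=\bigoplus_{a\in C}\cY_a,\qquad\cY_a=\cX_a^\Gamma,
\]
is a $C$-graded finite tensor category.
Its subcategory $\cB=\bigoplus_{a\in\Gamma}\cY_a$ is braided, see \cite[Section~8.24]{EGNO}.

Choose a primitive $n$-th root of unity $\zeta$.
Let $t\in\cY_1$ be the unit object on which $b$ acts by $\zeta$.
Tensoring with $t$, on either side, multiplies an equivariant structure $b(M)\to M$ by $\zeta$.
We have $q(t)=1$, and the monodromy of $t$ with objects of $\cY_{b^i}$ is $z^i$.
Here $z$ is $\zeta$ or $\zeta^{-1}$, depending on conventions that play no role for us.

\begin{lemma}\label{lem:nondeg}
  If $\cX_1$ is non-degenerate, so is $\cB$.
\end{lemma}
\begin{proof}
  A transparent object has trivial monodromy with $t$, so it lies in $\cY_1$.
  Every object of $\cX_1$ is a summand of an equivariant one, so its underlying object is transparent in $\cX_1$.
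  Hence it is a sum of powers of $t$.
  As $\cY_b\neq0$, only the trivial power can occur.
\end{proof}

\begin{lemma}\label{lem:clifford}
  Let $a\in C$ and let $\lambda$ be a primitive $n$-th root of unity.
  The $\lambda$-eigenspace of $[t]$ on $\Gr(\cY_a)$ is a direct sum of lines, one for each simple object of $\cX_a$ fixed by $b$.
  In particular, it has dimension $N(a,b)$.
\end{lemma}
\begin{proof}
  By Clifford theory, every simple object of $\cY_a$ lies over a $\Gamma$-orbit in $\Irr(\cX_a)$.
  The stabiliser of the orbit is cyclic, of some order $r$ invertible in $k$.
  Therefore exactly $r$ simple objects lie over it, and $t$ permutes them cyclically.
  On their span, every $r$-th root of unity is an eigenvalue of $[t]$ of multiplicity one.
  The value $\lambda$ occurs if and only if $r=n$.
\end{proof}

\section{Class functions}\label{sec:class}

Characters of objects are usually defined by means of a pivotal structure.
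They become canonical if the Drinfeld centre is replaced by its twisted counterpart.
Indeed, the anti-Drinfeld centre of \cite{HZ} is the category of modules over the monad $V\mapsto\int^X\rd X\otimes V\otimes X$.
We only need the free module on the unit object and its endomorphisms.

Let $\cC$ be a finite tensor category.
Put $A=\int^X\rd X\otimes X$, with universal morphisms $i'_X$.
Define $j'_Y\colon\rd Y\otimes A\otimes Y\to A$ by $j'_Y(\id\otimes i'_X\otimes\id)=i'_{X\otimes Y}$.

\begin{definition}
  A \emph{class function} on $\cC$ is a morphism $x\colon1\to A$.
  It determines an endomorphism $n_x$ of $A$ by
  \[
    n_x\,i'_Y=j'_Y(\id_{\rd Y}\otimes x\otimes\id_Y),\qquad\text{for all }Y\in\cC.
  \]
  The \emph{product} of two class functions is $x\cdot y=n_xy$.
  The \emph{character} of $X\in\cC$ is $\chi_X=i'_X\coev'_X$.
\end{definition}

Next, we evaluate class functions on exact functors.
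For a projective object $R$, exactness of $\Hom(R,-)$ and duality give
\begin{equation}\label{eq:classes}
  \Hom(R,A)\cong\int^X\Hom(R,\rd X\otimes X)\cong\int^X\Hom(X\otimes R,X).
\end{equation}
We write $[X,f]$ for the morphism $R\to A$ corresponding to $f\colon X\otimes R\to X$.
Taking direct sums shows that every morphism is of this form.

Let $r\colon R\to1$ be an epimorphism and $F\colon\cC\to\Vect$ an exact functor.
A \emph{splitting} of $r$ for $F$ is a natural transformation $\sigma\colon F\to F(-\otimes R)$ with $F(\id\otimes r)\sigma=\id_F$.

\begin{lemma}\label{lem:pairing}
  Splittings exist.
  If $x$ is a class function, $xr=[X,f]$, and $\sigma$ is a splitting, then the scalar
  \[
    \langle x,F\rangle=\tr\bigl(F(f)\,\sigma_X\bigr)
  \]
  depends only on $x$ and on the isomorphism class of $F$.
  It is linear in $x$ and additive in $F$.
\end{lemma}
\begin{proof}
  Let $R$ be projective and $\sigma\colon F\to F(-\otimes R)$ any natural transformation.
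  For $f\colon X\otimes R\to X'$ and $h\colon X'\to X$ we have
  \[
    \tr\bigl(F(hf)\sigma_X\bigr)=\tr\bigl(F(f)\sigma_XF(h)\bigr)=\tr\bigl(F(f(h\otimes\id_R))\sigma_{X'}\bigr).
  \]
  By \eqref{eq:classes}, the formula $\{[X,f],\sigma\}=\tr(F(f)\sigma_X)$ therefore defines a bilinear pairing.
  If $d\colon R'\to R$ is a morphism of projective objects, it satisfies
  \begin{equation}\label{eq:dinatural}
    \{yd,\sigma'\}=\{y,F(\id\otimes d)\sigma'\},\qquad\text{for all }y\colon R\to A\text{ and }\sigma'\colon F\to F(-\otimes R').
  \end{equation}

  Write $F=\Hom(P,-)$.
  By the Yoneda lemma, natural transformations $F\to F(-\otimes V)$ are the elements of $\Hom(P,P\otimes V)$, and this space is an exact functor of $V$.
  Choose an exact sequence $R'\xrightarrow{d}R\xrightarrow{r}1\to0$ with $R'$ projective.
  It follows that splittings exist, and that two of them differ by $F(\id\otimes d)\sigma'$ for some $\sigma'$.
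  By \eqref{eq:dinatural}, this changes $\{xr,\sigma\}$ by $\{xrd,\sigma'\}=0$.

  Given a second epimorphism $r_2\colon R_2\to1$ from a projective object, choose $d\colon R\to R_2$ with $r_2d=r$.
  Then $F(\id\otimes d)\sigma$ is a splitting of $r_2$, and \eqref{eq:dinatural} shows that we obtain the same scalar.
  Additivity follows by using direct sums of splittings.
\end{proof}

\begin{definition}
  The \emph{projection} of a class function $x$ is
  \[
    \pi(x)=\sum_i\langle x,F_i\rangle[V_i]\in\Gr(\cC).
  \]
\end{definition}

By additivity, $\pi(x)$ is characterised by $\dim F(\pi(x))=\langle x,F\rangle$ for all exact functors $F$.

\begin{example}
  For the modules over a finite-dimensional Hopf algebra, class functions are traces on the algebra, and $\langle x,F_i\rangle$ is the value of $x$ on a primitive idempotent.
  Thus $\pi$ discards the pseudo-traces which vanish on all idempotents.
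\end{example}

A grading $\cC=\bigoplus_z\cC_z$ induces a decomposition $A=\bigoplus_zA_z$, where $A_z$ is the coend over $\cC_z$.
The same holds for $L$.
We write $x=\sum_zx_z$ for the resulting decomposition of a morphism $x$ to $A$ or $L$.

\begin{proposition}\label{prop:projection}
  The projection has the following properties.
  \begin{thmlist}
    \item We have $\pi(\chi_X)=[X]$ for all $X\in\cC$.
    \item If $\cC$ is graded, then $\pi(x_z)\in\Gr(\cC_z)$.
    \item If $\cC$ is braided, then $\pi(x\cdot y)=\pi(x)\pi(y)$ for all class functions $x$ and $y$.
  \end{thmlist}
\end{proposition}

Part (i) holds since $\chi_Xr=[X,\id_X\otimes r]$, so that $\langle\chi_X,F\rangle=\dim F(X)$.
For (ii), represent $x_zr$ by an object $X\in\cC_z$, and note that $F_i(X)=0$ unless $V_i\in\cC_z$.
The proof of (iii) is given in Section~\ref{app:mult}.

\section{Invertible classes and twisted sectors}\label{sec:sectors}

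We now turn the integral into a class function and show that it is invertible.
Its projection is the Gauss class.
Applied to the equivariantisation by a cyclic group, the Gauss class splits into homogeneous parts, each of which is invertible on an eigenspace.
This yields the main theorem.
Afterwards we specialise to twisted centres, and close the section by showing that the hypotheses are needed.

\subsection{The Gauss class}

Throughout this subsection, $\cB$ is a non-degenerate braided finite tensor category.

The Drinfeld isomorphisms $w_X=u_{\rd X}\colon\rd X\to X^*$ induce an isomorphism
\[
  U\colon A\to L,\qquad Ui'_X=i_X(w_X\otimes\id_X).
\]
It is not compatible with $j$ and $j'$.
To measure the failure, define $j^\mu_Y\colon Y^*\otimes L\otimes Y\to L$ by
\[
  j_Y^\mu(\id\otimes i_X\otimes\id)=i_{X\otimes Y}(\mu_{Y^*,X^*}^{-1}\otimes\id_{X\otimes Y}).
\]
Equation~\eqref{eq:drinfeld} and naturality give $w_{X\otimes Y}=\mu_{Y^*,X^*}^{-1}(w_Y\otimes w_X)$, and hence
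\begin{equation}\label{eq:Uj}
  Uj'_Y=j^\mu_Y(w_Y\otimes U\otimes\id_Y).
\end{equation}

The next lemma is a form of the relation $TST=ST^{-1}S$ of \cite{Lyubashenko} which does not mention a ribbon twist.
We prove it in Section~\ref{app:K}.

\begin{lemma}\label{lem:K}
  The endomorphism $K$ of $L$ defined by $Ki_Y=j_Y^\mu(\id_{Y^*}\otimes\Lambda\otimes\id_Y)$ is an isomorphism.
\end{lemma}

\begin{definition}
  Consider the class function $\xi=U^{-1}\Lambda$.
  We call $\gamma=\pi(\xi)\in\Gr(\cB)$ the \emph{Gauss class} of $\cB$.
\end{definition}

Like the integral, it is defined up to a non-zero scalar.
For the pointed category of a metric group $(\Omega,q)$ one finds $\gamma=\sum_{s\in\Omega}q(s)[s]$.

\begin{theorem}\label{thm:gauss}
  The Gauss class has the following properties.
  \begin{thmlist}
    \item It is invertible in $\Gr(\cB)$.
    \item Let $t$ be an invertible object with $q(t)=\pm1$ whose order is invertible in $k$.
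      Decompose $\gamma=\sum_z\gamma_z$ according to the grading by the monodromy with $t$.
      Then
      \[
        \gamma_z[t]=q(t)z^{-1}\gamma_z.
      \]
    \item If $k$ has characteristic zero, every braided autoequivalence of $\cB$ fixes $\gamma$.
  \end{thmlist}
\end{theorem}
\begin{proof}
  (i) By \eqref{eq:Uj}, we have for all $Y\in\cB$
  \[
    Un_\xi i'_Y=j^\mu_Y(\id\otimes\Lambda\otimes\id)(w_Y\otimes\id_Y)=KUi'_Y.
  \]
  Thus $n_\xi=U^{-1}KU$, which is an isomorphism by Lemma~\ref{lem:K}.
  Hence there is a class function $y$ with $\xi\cdot y=\chi_1$.
  Proposition~\ref{prop:projection} gives $\gamma\,\pi(y)=[1]$.

  (ii) As $\mu_{t,t}=q(t)^2=1$, the object $t$ has degree $1$.
  Therefore $j_t$ maps $t^*\otimes L_z\otimes t$ into $L_z$, and \eqref{eq:slide} holds for $Y=t$ with each $\Lambda_z$ in place of $\Lambda$.
  On this summand, $j^\mu_t=z^{-1}j_t$.
  Using \eqref{eq:trace-u} for the object $\rd t$, we compute
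  \[
    U(\xi\cdot\chi_t)=Ki_t(w_t\otimes\id_t)\coev'_t
    =\sum_zz^{-1}\Lambda_z\,\ev_t(w_t\otimes\id_t)\coev'_t
    =q(t)\sum_zz^{-1}\Lambda_z.
  \]
  The isomorphism $U$ respects the decompositions of $A$ and $L$.
  So $\xi\cdot\chi_t=q(t)\sum_zz^{-1}\xi_z$.
  Apply $\pi$ and compare homogeneous parts.

  (iii) A braided autoequivalence $\Phi$ is compatible with $m$, $U$ and $\pi$, and it preserves the line spanned by $\Lambda$.
  Thus $\Phi(\gamma)=\lambda\gamma$ for a scalar $\lambda$.
  Embed the algebraic numbers into $k$.
  The Frobenius--Perron dimension then becomes a $\Phi$-invariant algebra homomorphism $\Gr(\cB)\to k$.
  By (i) we have $\FPdim(\gamma)\neq0$, and so $\lambda=1$.
\end{proof}

\subsection{Counting simple objects}

Let $\cX$ be a $G$-crossed extension of a non-degenerate braided finite tensor category.

\begin{proposition}\label{prop:shift}
  Suppose that $a,b\in G$ commute and that the order of $b$ is invertible in $k$.
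  Then $N(a,b)=N(ab,b)$.
\end{proposition}
\begin{proof}
  We use the categories $\cB\subseteq\cY$, the object $t$ and the primitive root of unity $z$ of Subsection~\ref{subsec:crossed}.
  By Lemma~\ref{lem:nondeg}, $\cB$ has a Gauss class.
  Write $\gamma=\sum_{i\in\ZZ/n}\gamma_{(i)}$ with $\gamma_{(i)}\in\Gr(\cY_{b^i})$.
  Theorem~\ref{thm:gauss}(ii) states that $\gamma_{(i)}[t]=z^{-i}\gamma_{(i)}$.

  The central idempotent $e=\frac1n\sum_{j}z^j[t]^j$ of $\Gr(\cY)$ projects onto the $z^{-1}$-eigenspace of $[t]$.
  Hence $e\gamma=\gamma_{(1)}$.
  Since $\gamma$ is invertible, right multiplication by $\gamma$ is an automorphism of $e\Gr(\cY)$.
  On this space it agrees with right multiplication by $\gamma_{(1)}$, which is homogeneous of degree $b$.
  It therefore restricts to an isomorphism
  \begin{equation}\label{eq:shift}
    e\Gr(\cY_a)\longrightarrow e\Gr(\cY_{ab}),\qquad x\longmapsto x\gamma_{(1)}.
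  \end{equation}
  By Lemma~\ref{lem:clifford}, the two sides have dimensions $N(a,b)$ and $N(ab,b)$.
\end{proof}

Every $g\in G$ has a Jordan decomposition $g=g_ug_s$.
Its factors are powers of $g$, the order of $g_s$ is invertible in $k$, and the order of $g_u$ is a power of the characteristic.
In characteristic zero, $g_u=1$.

\begin{theorem}\label{thm:main}
  Let $\cX$ be a $G$-crossed extension of a non-degenerate braided finite tensor category, and let $g\in G$.
  \begin{thmlist}
    \item If the order of $g$ is invertible in $k$, then
      \[
        \bigl|\{X\in\Irr(\cX_1)\mid g(X)\cong X\}\bigr|=\bigl|\{M\in\Irr(\cX_g)\mid M^{**}\cong M\}\bigr|.
      \]
    \item If $\cX$ is pivotal or semisimple, or if $g$ has odd order, then
      \[
        |\Irr(\cX_g)|=\bigl|\{M\in\Irr(\cX_{g_u})\mid g_s(M)\cong M\}\bigr|.
      \]
  \end{thmlist}
\end{theorem}
\begin{proof}
  Proposition~\ref{prop:shift} gives $N(1,g)=N(g,g)$.
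  Together with Lemma~\ref{lem:doubledual}, this is (i).

  Under each hypothesis of (ii), $g$ fixes all simple objects of $\cX_g$.
  In the first two cases this holds because $M^{**}\cong M$.
  In the third, $g$ is a power of $g^2$, and Lemma~\ref{lem:doubledual} applies.
  As $g_s$ is a power of $g$, we obtain
  \[
    |\Irr(\cX_g)|=N(g,g_s)=N(g_u,g_s),
  \]
  where the second equality is Proposition~\ref{prop:shift}.
\end{proof}

The inverse of \eqref{eq:shift} is also a multiplication.
So \eqref{eq:shift} identifies the subspaces spanned by classes of projective objects as well.

\subsection{Twisted centres and fermions}

Theorem~\ref{thm:main} and Example~\ref{ex:centre} give the following counterpart of \cite[Section~4.1]{HZ}.
It does not require the twisted centre to contain an invertible object.

\begin{corollary}\label{cor:centre}
  Let $G$ act on a finite tensor category $\cC$, and let the order of $g\in G$ be invertible in $k$.
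  The number of simple objects of $\ZC(\cC)$ fixed by $g$ equals the number of simple objects of $\ZC_g(\cC)$ which are isomorphic to their double dual.
\end{corollary}

There are Hopf algebras without a pair in involution, see \cite{Halbig}.
Their Drinfeld and anti-Drinfeld doubles are not isomorphic.
The simple modules can nevertheless be compared.

\begin{corollary}\label{cor:hopf}
  Let $H$ be a finite-dimensional Hopf algebra in characteristic zero.
  The number of simple Yetter--Drinfeld modules over $H$ equals the number of simple anti-Yetter--Drinfeld modules which are isomorphic to their twist by the square of the antipode.
\end{corollary}
\begin{proof}
  By \cite{Radford}, the square of the antipode generates a finite group of Hopf algebra automorphisms.
  It acts on the category $\cC$ of finite-dimensional $H$-modules by the double dual functor.
  The anti-Yetter--Drinfeld modules form the twisted centre $\ZC_g(\cC)$, where $g$ is the right double dual.
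  On $\ZC(\cC)$, the element $g$ acts by the right double dual as well.
  It fixes every object, due to the Drinfeld isomorphism.
  Thus $|\Irr(\ZC(\cC))|=N(1,g)=N(g,g)$.
\end{proof}

Theorem~\ref{thm:gauss} also covers twisting by fermion parity.
This compares the Neveu--Schwarz sector with the Ramond sector.

\begin{corollary}
  Assume that the characteristic of $k$ is not $2$.
  Let $\cB$ be non-degenerate, and let $f\in\cB$ satisfy $f\otimes f\cong1$ and $q(f)=-1$.
  Write $\cB=\cB_{+}\oplus\cB_{-}$ for the grading by the monodromy with $f$.
  Then $f\otimes-$ has the same number of orbits on $\Irr(\cB_+)$ and on $\Irr(\cB_-)$.
\end{corollary}
\begin{proof}
  Put $e=\frac12([1]+[f])$.
  The two numbers are the dimensions of $e\Gr(\cB_+)$ and $e\Gr(\cB_-)$.
  By Theorem~\ref{thm:gauss}, $e\gamma=\gamma_{-1}$ is an invertible element of $e\Gr(\cB)$, and it lies in $\Gr(\cB_-)$.
\end{proof}

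\subsection{Two counterexamples}

In this subsection $k$ has characteristic $p>2$.
We first show that the hypothesis on the order in Theorem~\ref{thm:main}(i) is needed.

\begin{example}
  Let $B=\alpha_p\rtimes\mu_p$ be the Frobenius kernel of the group of affine transformations of the line, and let $g$ be the translation by $1$.
  It has order $p$ and acts on $B$ by conjugation.
  Let $\cC$ be the category of coherent sheaves on $B$ under convolution.
  Then $\ZC(\cC)$ and $\ZC_g(\cC)$ are the categories of sheaves on $B$ and on the coset $Bg$ which are equivariant for conjugation by $B$.

  Each of these two schemes has a single closed point.
  Its orbit is cut out by a nilpotent invariant ideal, so simple equivariant sheaves correspond to simple representations of its stabiliser.
  The stabiliser of $1$ is $B$.
  Its simple representations are the $p$ characters of $\mu_p$, and $g$ fixes all of them.
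  The stabiliser of $g$ is the unipotent group scheme $\alpha_p$.
  Hence $N(1,g)=p$, whereas $\ZC_g(\cC)$ has a single simple object.
\end{example}

The second example shows that a twisted sector may have more simple objects than Theorem~\ref{thm:semisimple} predicts, even if the order of $g$ is invertible.

\begin{example}
  Consider the cocommutative Hopf superalgebra $k[x]/(x^{2p}-x^2)$, where $x$ is odd and primitive.
  Its finite-dimensional supermodules form a symmetric finite tensor category $\cE$.
  Let $f$ be the odd line.
  The supermodule $V=k[x]/(x^2-1)$ is simple and satisfies $f\otimes V\cong V$.
  Let $\cI$ be an Ising braided category, with fermion $\psi$ and non-invertible simple object $\sigma$.

  The category $\cB=\ZC(\cE)\boxtimes\cI$ is non-degenerate, and $t=f\boxtimes\psi$ has order two with $q(t)=1$.
  De-equivariantisation with respect to $t$ presents $\cB$ as $\cX^{G}$, where $\cX$ is a crossed extension by $G=\{1,g\}$.
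  By the double centraliser theorem \cite[Theorem~4.9]{ShimizuNondeg}, the transparent objects of $\cX_1^G$ are generated by $t$, so $\cX_1$ is non-degenerate.
  The simple object $V\boxtimes\sigma$ is fixed by $t$ and has monodromy $-1$ with it.
  It therefore lies over two simple objects of $\cX_g$ which are exchanged by $g$.
  Thus $|\Irr(\cX_g)|>N(g,g)=N(1,g)$.
\end{example}

We do not know whether the last phenomenon occurs in characteristic zero.

\begin{question}
  In characteristic zero, is every simple object of a crossed extension of a non-degenerate braided finite tensor category isomorphic to its double dual?
\end{question}

\section{Commuting triples and the simple objects of an orbifold}\label{sec:triples}

The isomorphism \eqref{eq:shift} is canonical, so it preserves traces as well as dimensions.
We use this to count the simple objects of $\cX^G$.

In this section $k$ has characteristic zero, and $\cX$ is a $G$-crossed extension of a non-degenerate braided finite tensor category.
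We assume that $\cX$ has a pivotal structure which is preserved by $G$.

Let $M\in\cX$ be simple, and let $b$ and $c$ be commuting elements which fix $M$.
Choose isomorphisms $\phi_b\colon b(M)\to M$ and $\phi_c\colon c(M)\to M$, and define a scalar $\beta_M(b,c)$ by
\[
  \phi_c\circ c(\phi_b)=\beta_M(b,c)\;\phi_b\circ b(\phi_c).
\]
This is the commutator of the $2$-cocycle which the stabiliser of $M$ inherits from the action.
It is an alternating bicharacter on every abelian subgroup of the stabiliser.

\begin{definition}
  For pairwise commuting $a,b,c\in G$ we set
  \[
    \tau(a,b,c)=\sum_{M}\beta_M(b,c),
  \]
  where $M$ runs through the simple objects of $\cX_a$ which are fixed by $b$ and $c$.
\end{definition}

Commuting triples are homomorphisms $\ZZ^3\to G$, so $\SL_3(\ZZ)$ acts on them.

\begin{theorem}\label{thm:triples}
  The function $\tau$ is invariant under $\SL_3(\ZZ)$, and
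  \begin{equation}\label{eq:rank}
    |\Irr(\cX^G)|=\frac1{|G|}\sum_{(a,b,c)}\tau(a,b,c),
  \end{equation}
  the sum being taken over all commuting triples.
\end{theorem}
\begin{proof}
  The group $\SL_3(\ZZ)$ is generated by the four moves which send $(a,b,c)$ to
  \[
    (a,bc,c),\qquad(a,b,bc),\qquad(a,ab,c)\qquad\text{and}\qquad(ab,b,c).
  \]
  The first two preserve $\tau$ because $\beta_M$ is an alternating bicharacter.

  For the third, combine Lemma~\ref{lem:doubledual} with the pivotal structure.
  We obtain natural isomorphisms $\theta_M\colon a(M)\to M$, for $M\in\cX_a$, with $c(\theta_M)=\theta_{c(M)}$.
  Thus $a$ fixes $M$.
  If $c$ does too, the naturality of $\theta$ with respect to $\phi_c$ shows that $\beta_M(a,c)=1$.
  Hence $\tau(a,ab,c)=\tau(a,b,c)$.

  For the last move we use the notation of the proof of Proposition~\ref{prop:shift}.
  The element $c$ acts on the part of $\cY$ graded by the abelian group $\langle a,b,c\rangle$, sending $(M,\phi_b)$ to $(c(M),c(\phi_b))$.
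  It preserves degrees, fixes $t$ and restricts to a braided autoequivalence of $\cB$.
  By Theorem~\ref{thm:gauss}(iii) it fixes $\gamma_{(1)}$, so it commutes with \eqref{eq:shift}.

  Now $c$ permutes the lines of Lemma~\ref{lem:clifford}, and it preserves the line of $M$ if and only if it fixes $M$.
  In that case, $\phi_c$ identifies $(c(M),c(\phi_b))$ with $(M,\beta_M(b,c)\phi_b)$.
  Therefore $c$ acts on this line by $\beta_M(b,c)^{s}$, where the sign $s$ is given by $z^{-1}=\zeta^{s}$.
  Taking traces on both sides of \eqref{eq:shift} gives $\tau(a,b,c^s)=\tau(ab,b,c^s)$.
  As $c$ was arbitrary, the invariance follows.

  By Clifford theory, a simple object of $\cX^G$ is given by the orbit of some $M\in\Irr(\cX)$ together with an irreducible projective representation of its stabiliser $G_M$.
  By Schur's formula, the number of these representations is $|G_M|^{-1}\sum\beta_M(b,c)$, summed over commuting pairs in $G_M$.
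  If $M\in\cX_a$, then $G_M$ centralises $a$.
  Summing over all $M$ with weights $|G_M|/|G|$ yields \eqref{eq:rank}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbifold-intro}]
  Suppose that the image of a homomorphism $\ZZ^3\to G$ is generated by two elements.
  By the Smith normal form, its kernel contains a primitive vector.
  So every commuting triple is equivalent under $\SL_3(\ZZ)$ to a triple $(1,b,c)$.
  The value $\tau(1,b,c)$ depends only on the action of $G$ on $\cX_1$, and the claim follows from \eqref{eq:rank}.
\end{proof}

\begin{example}
  Let $G$ be a finite subgroup of $\mathrm{PSL}_2(\mathbb{C})$.
  Suppose that $\cX_1$ has $2r$ simple objects, all fixed by $G$.
  Suppose further that $\beta_M$ is trivial for $r$ of them, and is the commutator of lifts to $\SL_2(\mathbb{C})$ for the others.
  This is the pattern of the modules of the triplet algebra $\mathcal{W}(r)$, whose orbifolds are studied in \cite{ALMA,ALMD}.

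  An abelian subgroup of $G$ is cyclic or a Klein four-group.
  By Theorem~\ref{thm:triples}, $\tau$ equals $2r$ on triples generating a cyclic group, and $r-r=0$ on all others.
  Counting the triples of the first kind gives the following table.
  \[
    \begin{array}{c|ccccc}
      G & \ZZ/m & \text{dihedral of order }2m & A_4 & S_4 & A_5\\\hline
      \text{triples generating a cyclic group} & m^3 & m^3+7m & 126 & 336 & 1110\\
      |\Irr(\cX^G)| & 2m^2r & (m^2+7)r & 21r & 28r & 37r
    \end{array}
  \]
  No twisted object had to be constructed.
\end{example}

\appendix
\section{Additional proofs}

\subsection{Proof of Proposition~\ref{prop:projection}(iii)}\label{app:mult}

\begin{proof}
  Fix an epimorphism $r\colon R\to1$ with $R$ projective, and write $xr=[X,f]$ and $yr=[Y,h]$.
  Let $f^\sharp\colon R\to\rd X\otimes X$ and $h^\sharp\colon R\to\rd Y\otimes Y$ be the transposes of $f$ and $h$.
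  The object $R\otimes R$ is projective, and $r\otimes r$ is an epimorphism.
  By naturality, $(\id_{\rd Y}\otimes r)c_{R,\rd Y}=r\otimes\id_{\rd Y}$.
  Therefore
  \[
    (x\cdot y)(r\otimes r)=i'_{X\otimes Y}(\id_{\rd Y}\otimes f^\sharp\otimes\id_Y)(c_{R,\rd Y}\otimes\id_Y)(\id_R\otimes h^\sharp).
  \]
  We transpose this with the help of the identity
  \[
    (\ev'_Y\otimes\id_R)(\id_Y\otimes c_{R,\rd Y})=(\id_R\otimes\ev'_Y)(c_{R,Y}^{-1}\otimes\id_{\rd Y}),
  \]
  and obtain
  \begin{equation}\label{eq:product}
    (x\cdot y)(r\otimes r)=\bigl[X\otimes Y,\;(f\otimes h)(\id_X\otimes c_{R,Y}^{-1}\otimes\id_R)\bigr].
  \end{equation}

  Let $F\colon\cC\to\Vect$ be exact, and let $\sigma$ be a splitting of $r\otimes r$ for $F$.
  Consider the exact functor $E$ on $\cC\boxtimes\cC$ with $E(V\boxtimes W)=F(V\otimes W)$.
  The natural maps
  \[
    \tilde\sigma_{V\boxtimes W}=F(\id_V\otimes c_{R,W}^{-1}\otimes\id_R)\,\sigma_{V\otimes W}
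  \]
  define a splitting of $r\boxtimes r$ for $E$.

  There is a canonical morphism from $A\boxtimes A$ to the corresponding coend of $\cC\boxtimes\cC$, which sends $i'_V\boxtimes i'_W$ to $i'_{V\boxtimes W}$.
  It turns $x\boxtimes y$ into a class function on $\cC\boxtimes\cC$, whose composite with $r\boxtimes r$ is $[X\boxtimes Y,f\boxtimes h]$.
  By \eqref{eq:product},
  \[
    \langle x\cdot y,F\rangle=\tr\bigl(E(f\boxtimes h)\,\tilde\sigma_{X\boxtimes Y}\bigr)=\langle x\boxtimes y,E\rangle.
  \]

  The indecomposable projective objects of $\cC\boxtimes\cC$ are the $P_i\boxtimes P_j$.
  Hence $E\cong\bigoplus_{i,j}(F_i\boxtimes F_j)^{\oplus d_{ij}}$ for some integers $d_{ij}\geq0$.
  By Lemma~\ref{lem:pairing}, we may compute $\langle x\boxtimes y,E\rangle$ with any splitting.
  We choose the direct sum of tensor products of splittings for the $F_i$, and find
  \[
    \langle x\cdot y,F\rangle=\sum_{i,j}d_{ij}\langle x,F_i\rangle\langle y,F_j\rangle.
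  \]
  Since $d_{ij}=\dim F(V_i\otimes V_j)$, the right-hand side is $\dim F(\pi(x)\pi(y))$.
  This holds for every $F$, so $\pi(x\cdot y)=\pi(x)\pi(y)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:K}}\label{app:K}

\begin{proof}
  We show that the image of $K$ contains the image of the automorphism $\Sigma$ of Theorem~\ref{thm:coend}.
  Fix $Y\in\cB$, and define an endomorphism $N_Y$ of $Y\otimes L$ by
  \[
    N_Y(\id_Y\otimes i_V)=(\id_Y\otimes i_V)(\mu_{Y,V^*}\otimes\id_V),\qquad\text{for all }V\in\cB.
  \]
  The formulas for $\omega$ and $\Delta$, together with a snake identity, give
  \[
    \Sigma i_Y=(\ev_Y\otimes\id_L)\bigl(\id_{Y^*}\otimes N_Y(\id_Y\otimes\Lambda)\bigr).
  \]
  By \eqref{eq:slide} and a snake identity, $\id_Y\otimes\Lambda=(\id_Y\otimes j_Y)(\coev_Y\otimes\Lambda\otimes\id_Y)$.
  Substituting this, we get $\Sigma i_Y=\Theta_Y(\id_{Y^*}\otimes\Lambda\otimes\id_Y)$, where $\Theta_Y\colon Y^*\otimes L\otimes Y\to L$ is determined by
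  \begin{equation}\label{eq:Theta}
    \Theta_Y(\id\otimes i_X\otimes\id)=(\ev_Y\otimes i_{X\otimes Y})\bigl(\id_{Y^*}\otimes\mu_{Y,Y^*\otimes X^*}(\coev_Y\otimes\id_{X^*})\otimes\id_{X\otimes Y}\bigr).
  \end{equation}

  Next, take \eqref{eq:fulltwist} for the objects $Y$, $Y^*$ and $X^*$, and precompose it with $\coev_Y\otimes\id_{X^*}$.
  By naturality, the factor $\mu_{Y\otimes Y^*,X^*}$ disappears from the left-hand side, and the two factors on the right-hand side commute.
  Thus
  \[
    \mu_{Y,Y^*\otimes X^*}(\coev_Y\otimes\id_{X^*})=(\id_Y\otimes\mu_{Y^*,X^*}^{-1})(\mu_{Y,Y^*}\coev_Y\otimes\id_{X^*}).
  \]
  Put $\kappa_Y=(\ev_Y\otimes\id_{Y^*})(\id_{Y^*}\otimes\mu_{Y,Y^*}\coev_Y)$.
  This is an endomorphism of $Y^*$ which does not depend on $X$.
  Equation~\eqref{eq:Theta} now reads $\Theta_Y=j^\mu_Y(\kappa_Y\otimes\id_L\otimes\id_Y)$, and consequently
  \[
    \Sigma i_Y=Ki_Y(\kappa_Y\otimes\id_Y).
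  \]
  The morphisms $\Sigma i_Y$ are jointly epimorphic, so $K$ is an epimorphism.
  As $L$ has finite length, $K$ is an isomorphism.
\end{proof}

\end{document}
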